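\documentclass[12pt]{article}
\usepackage{latexsym,times,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{pf}{\par\noindent(Proof)\ }{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{{\rm B}}
\newcommand{\Conv}{{\rm Conv}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Mn}{M${}^\natural$}

\begin{document}

\title{Compression of Valuated Generalized Matroids ---\\
A Short Proof by Greedy Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujishige and Hirai (2020) showed that the compression of a valuated
generalized matroid is a valuated permutohedron whose maximal linearity
domains are sub-permutohedra and correspond to flag-matroid strips.
We give a short proof of this theorem. The \Mn-convexity of the given
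function is used once, to see that unique minimizers of consecutive
cardinalities are nested. This yields a {\it greedy flag} for each linear
order of the ground set, and the matroids, the strong maps and the
sub-permutohedra are all read off from these flags. The proof needs neither
the convolution theorem for M-convex functions nor any characterization of
flag matroid polytopes.
\end{abstract}

\section{Introduction}

The valuated matroids of Dress and Wenzel \cite{DW} were extended to M-convex
functions by Murota \cite{M98} and to \Mn-convex functions by Murota and
Shioura \cite{MS}; see \cite{M03,F} for the general theory.
Fujishige and Hirai \cite{FH} defined the {\it compression} of an
\Mn-convex function by convolving its sections. Their main theorem
\cite[Theorems 5.1--5.3]{FH} concerns \Mn-convex functions on $\{0,1\}^E$.
It says that the compression is an M-convex function on the permutohedron,
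that its linearity domains are sub-permutohedra, and that each maximal one
corresponds to a flag matroid.

The proof in \cite{FH} relies on the M-convexity of sections and on Murota's
theorem that convolution preserves M-convexity. The nesting of generic
minimizers and the strong-map property are stated there without a detailed
argument.\footnote{Our references to \cite{FH} are to the arXiv version of
May 2020.}
Brandt, Eur and Zhang \cite{BEZ} obtained the subdivision into flag matroid
polytopes for valuated flag matroids of arbitrary ranks, using projective
tropical linear spaces. Joswig, Loho, Luber and Olarte \cite{JLLO} combined
this with the polytope theorem of Borovik, Gelfand and White \cite{BGW} to
describe the compression. Brandenburg, Loho and Smith \cite{BLS} treated
sections and their minimizers within a theory of quotients of M-convex
functions.

These approaches start from sections known to be valuated matroids and then
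fit them together. Here we construct the flags first. Unique minimizers of
consecutive cardinalities are nested, so ties can be broken one element at a
time, by a rule that sees only a linear order of $E$. The resulting flag is
therefore optimal for all initial segments of the order at once. This one
statement gives submodularity, the strong maps and the vertices of the
linearity domains. A rounding argument on a forest then accounts for the
other integer points. Apart from elementary convexity we use only the
textbook descriptions of the vertices and edges of a base polyhedron.

The ingredients have earlier sources. Nested minimizers are the subject of
the well-layered maps of Dress and Terhalle \cite{DT}, and are known for
\Mn-convex functions (see \cite{MS}). Our proof of nesting uses the
parametric problem of \cite[Section 4.2]{FH}. The existence of greedy flags
is a standard property of flag matroids \cite{BGW}; see also Black and Sanyal
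\cite{BS} for its connection with monotone paths. The rounding lemma goes back
to Edmonds \cite{E}, and we prove it by the unimodularity argument found in
Danilov and Koshevoy \cite{DK} and Howard \cite{H}. Our contribution is the
direct passage from nesting to greedy flags (Lemma~\ref{lem:greedy}), before
any matroid is known to be present, and the short proof that results.

Section~\ref{sec:pre} fixes the terminology and proves the rounding lemma.
Section~\ref{sec:comp} recalls compression and strips.
Greedy flags are constructed in Section~\ref{sec:greedy}, and the theorem is
deduced in Section~\ref{sec:main}. We close with remarks on the scope of the
argument in Section~\ref{sec:end}.

\section{Definitions and Preliminaries}\label{sec:pre}

The ground set is $E=[n]=\{1,\dots,n\}$. We write $x(X)=\sum_{e\in X}x(e)$
for $x\in\R^E$ and $X\subseteq E$. A set $X$ is identified with its
characteristic vector $\chi_X$, so that families of sets have convex hulls
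and Minkowski sums. We put $\chi_e=\chi_{\{e\}}$, ${\bf 1}=\chi_E$, and
$Q_\Z=Q\cap\Z^E$ for $Q\subseteq\R^E$. A polytope is {\it integral} if its
vertices lie in $\Z^E$.

\subsection{Base polyhedra and generalized polymatroids}

A submodular function $\rho:2^E\to\R$ with $\rho(\emptyset)=0$ has the
{\it base polyhedron}
\[
 \B(\rho)=\{x\in\R^E\mid x(E)=\rho(E),\
 \forall X\subseteq E: x(X)\le\rho(X)\}.
\]
A (bounded) {\it generalized polymatroid} is the image of a base polyhedron in
$\R^{E\cup\{0\}}$ under deletion of the coordinate $0$
(see \cite[Section 3.5]{F}). This map is one-to-one on the base polyhedron.
Every base polyhedron is itself a generalized polymatroid.

For a linear order $e_1,\dots,e_n$ of $E$, the sets $\{e_1,\dots,e_k\}$
$(0\le k\le n)$ are its {\it initial segments}. The {\it greedy vector} of
$\rho$ for this order is the unique $x$ with $x(X)=\rho(X)$ for all initial
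segments $X$. We use two standard facts (\cite{E}, \cite[Section 3.3]{F}).
\begin{itemize}
\item[(V)] The vertices of $\B(\rho)$ are exactly the greedy vectors of $\rho$.
\item[(E)] Each edge of a base polyhedron is parallel to some
$\chi_i-\chi_j$.\footnote{For $y$ in the relative interior of an edge, the
sets $X$ with $y(X)=\rho(X)$ are closed under union and intersection. If they
separated every two elements, they would include a maximal chain and $y$ would
be a vertex. So some $i\ne j$ are not separated, and
$y\pm\varepsilon(\chi_i-\chi_j)\in\B(\rho)$ for small $\varepsilon>0$.}
Hence each edge of a generalized polymatroid is parallel to some
$\chi_i-\chi_j$ or some $\chi_i$.
\end{itemize}

\begin{lemma}\label{lem:round}
Let $P_0,\dots,P_m$ be integral base polyhedra in $\R^E$. Every integer point
$x$ of $P_0+\cdots+P_m$ is a sum of integer points $y_k\in P_k$.
\end{lemma}
\begin{pf}
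Choose a vertex $(y_0,\dots,y_m)$ of the polytope of all tuples in
$P_0\times\cdots\times P_m$ with sum $x$. Let $Q_k$ be the face of $P_k$
having $y_k$ in its relative interior, $z_k$ a vertex of $Q_k$, and $L_k$ the
linear space parallel to $Q_k$. The sum of the $L_k$ is direct, since a
nontrivial relation $\sum_k d_k=0$ with $d_k\in L_k$ would let us move the
tuple to both $(y_k+\varepsilon d_k)_k$ and $(y_k-\varepsilon d_k)_k$.
By (E), each $L_k$ has a basis of vectors $\chi_i-\chi_j$. These bases
together are linearly independent, so their pairs $\{i,j\}$ are the edges of
a forest on $E$.

Expand each $y_k-z_k$ in the basis of $L_k$. Adding up gives an expansion of
the integer vector $x-\sum_k z_k$. If some edges had nonintegral
coefficients, they would form a forest with a leaf, and the coordinate at
that leaf would be nonintegral. Hence all coefficients are integers, and each
$y_k$ is an integer point.
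\end{pf}

\subsection{Flags, sub-permutohedra and flag matroids}

A {\it complete flag} is a chain
$\emptyset=F_0\subset F_1\subset\cdots\subset F_n=E$ with $|F_\alpha|=\alpha$.
The sums $\sum_\alpha\chi_{F_\alpha}$ over complete flags are exactly the
{\it permutation vectors}, the rearrangements of $(1,\dots,n)$. Their convex
hull is the {\it permutohedron} $\Pi$, which is the base polyhedron of
$X\mapsto\sum_{i=1}^{|X|}(n-i+1)$. A {\it sub-permutohedron} is a base
polyhedron all of whose vertices are permutation vectors.

Matroid rank functions $\rho_0,\dots,\rho_n$ on $E$ form a {\it strong map
sequence}, or a {\it flag matroid}, if
\begin{equation}\label{eq:strong}
 \rho_{\alpha-1}(Y)-\rho_{\alpha-1}(X)\le\rho_\alpha(Y)-\rho_\alpha(X)
 \qquad(\alpha\in[n],\ X\subseteq Y\subseteq E).
\end{equation}

\subsection{\Mn-convex functions}

Let $h:\Z^E\to\R\cup\{+\infty\}$ have a finite nonempty effective domain
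$\dom(h)$. Its {\it linearity domain} for $w\in\R^E$ is
\[
 D(h,w)={\rm Arg}\min\{h(x)-\langle w,x\rangle\mid x\in\Z^E\},
\]
and linearity domains of functions on $\R^E$ are defined likewise.
We adopt the definitions of \cite{FH}. The function $h$ is
{\it \Mn-convex} if it is the restriction to $\Z^E$ of a polyhedral convex
function whose effective domain and linearity domains are integral
generalized polymatroids. In that case the linearity domains of the
polyhedral function are the polytopes $\Conv(D(h,w))$.
An \Mn-convex function $h$ is {\it M-convex} if $\Conv(\dom(h))$ is a base
polyhedron, and a {\it valuated permutohedron} if $\Conv(\dom(h))=\Pi$.

A {\it valuated generalized matroid} is an \Mn-convex function with
effective domain $\{0,1\}^E$. From now on $f:2^E\to\R$ is such a function.
Its values need not be integers.

\section{Compression and Strips}\label{sec:comp}

A {\it decomposition} of $x\in\Z^E$ is a tuple $(Y_0,\dots,Y_n)$ of subsets
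of $E$ with $|Y_\alpha|=\alpha$ and $\sum_\alpha\chi_{Y_\alpha}=x$.
The {\it compression} of $f$ is
\begin{equation}\label{eq:comp}
 \hat f(x)=\min\Bigl\{\sum_{\alpha=0}^n f(Y_\alpha)\Bigm|
 (Y_0,\dots,Y_n)\text{ is a decomposition of }x\Bigr\},
\end{equation}
with $\min\emptyset=+\infty$. (The term $\alpha=0$ only adds the constant
$f(\emptyset)$.) For $w\in\R^E$ and $0\le\alpha\le n$ put
\[
 D_\alpha(w)={\rm Arg}\min\{f(Y)-w(Y)\mid Y\subseteq E,\ |Y|=\alpha\}.
\]

\begin{lemma}\label{lem:sum}
We have $D(\hat f,w)=D_0(w)+\cdots+D_n(w)$, and the families $D_\alpha(w)$
depend only on the set $D(\hat f,w)$.
\end{lemma}
\begin{pf}
Minimize $\sum_\alpha(f(Y_\alpha)-w(Y_\alpha))$ over all tuples with
$|Y_\alpha|=\alpha$. Working term by term, we find that the minimizers form
$D_0(w)\times\cdots\times D_n(w)$. Grouping the tuples by their sum $x$, we
find that the minimizers are the decompositions that attain (\ref{eq:comp})
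at the points $x\in D(\hat f,w)$. Both claims follow.
\end{pf}

For a maximal linearity domain $S=D(\hat f,w)$ we may thus write
$D(\alpha,S)=D_\alpha(w)$. The {\it strip} associated with $S$ is the
restriction of $f$ to $\bigcup_\alpha D(\alpha,S)$.

\section{Greedy Flags}\label{sec:greedy}

The next lemma is the only place where the \Mn-convexity of $f$ is used.

\begin{lemma}\label{lem:nest}
If $D_\alpha(w)=\{F_\alpha\}$ is a singleton for every $\alpha$, then
$F_0,\dots,F_n$ is a complete flag.
\end{lemma}
\begin{pf}
Fix $\alpha\in[n]$. Plot each $Y\subseteq E$ at the point
$(|Y|,f(Y)-w(Y))$ of the plane. The lower boundary of the convex hull of these
points has a side lying over the whole interval $[\alpha-1,\alpha]$; let
$\lambda$ be its slope. The sets plotted on this side are the vertices of the
generalized polymatroid $G=\Conv(D(f,w+\lambda{\bf 1}))$, and each of them is
one of $F_0,\dots,F_n$. Some have size less than $\alpha$ and some have size
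at least $\alpha$. As the graph of $G$ is connected, an edge of $G$ joins
$F_\beta$ to $F_\gamma$ for some $\beta<\alpha\le\gamma$. By (E),
$\chi_{F_\gamma}-\chi_{F_\beta}=\chi_i$ for some $i$. Hence
$\beta=\alpha-1$, $\gamma=\alpha$ and $F_{\alpha-1}\subset F_\alpha$.
\end{pf}

Now let $w\in\R^E$ be arbitrary, and define
\begin{equation}\label{eq:rho}
 \rho^w_\alpha(X)=\max\{|Y\cap X|\mid Y\in D_\alpha(w)\}
 \qquad(X\subseteq E,\ 0\le\alpha\le n).
\end{equation}

\begin{lemma}\label{lem:greedy}
For every linear order $e_1,\dots,e_n$ of $E$ there is a complete flag
$F_0,\dots,F_n$ with $F_\alpha\in D_\alpha(w)$ such that
\begin{equation}\label{eq:greedy}
 |F_\alpha\cap X|=\rho^w_\alpha(X)
\end{equation}
for all $\alpha$ and all initial segments $X$.
\end{lemma}
\begin{pf}
Fix an initial segment $X$ and put $c=\chi_X+\sum_{k=1}^n2^{-k}\chi_{e_k}$,
so that $c(e_1)>\cdots>c(e_n)$. For $Y\subseteq E$, the integer part of $c(Y)$
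is $|Y\cap X|$ and the fractional part determines $Y$. Hence $c$ has a unique
maximizer $F_\alpha$ in $D_\alpha(w)$, and it satisfies (\ref{eq:greedy}) for
this $X$. For small $\varepsilon>0$ we have
$D_\alpha(w+\varepsilon c)=\{F_\alpha\}$ for all $\alpha$, so the $F_\alpha$
form a complete flag by Lemma~\ref{lem:nest}.

Since $F_\alpha$ contains $F_{\alpha-1}$ and maximizes $c$ in $D_\alpha(w)$,
it is given by the rule
\begin{quote}
add to $F_{\alpha-1}$ the first element $e\notin F_{\alpha-1}$ such that
$F_{\alpha-1}\cup\{e\}\in D_\alpha(w)$.
\end{quote}
This rule determines the flag from $F_0=\emptyset$ and does not involve $X$.
So all initial segments give the same flag.
\end{pf}

We call this flag the {\it greedy flag} of the order (for $w$).

\section{Flag Matroids and Valuated Permutohedra}\label{sec:main}

\subsection{Greedy flags give flag matroids}

\begin{theorem}\label{th:flag}
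For every $w\in\R^E$ and every $\alpha$, the function $\rho^w_\alpha$ is the
rank function of a matroid of rank $\alpha$ with base family $D_\alpha(w)$,
and $\B(\rho^w_\alpha)=\Conv(D_\alpha(w))$. The sequence
$(\rho^w_0,\dots,\rho^w_n)$ is a flag matroid.
\end{theorem}
\begin{pf}
Write $\rho_\alpha=\rho^w_\alpha$. For $X,Y\subseteq E$, the greedy flag of an
order having $X\cap Y$ and $X\cup Y$ as initial segments gives
\[
 \rho_\alpha(X\cap Y)+\rho_\alpha(X\cup Y)
 =|F_\alpha\cap X|+|F_\alpha\cap Y|\le\rho_\alpha(X)+\rho_\alpha(Y).
\]
By (\ref{eq:rho}), $\rho_\alpha$ is also integer-valued and monotone, with
$0\le\rho_\alpha(X)\le|X|$ and $\rho_\alpha(E)=\alpha$. So it is the rank
function of a matroid of rank $\alpha$. For $X\subseteq Y$ the same flag gives
\[
 \rho_\alpha(Y)-\rho_\alpha(X)=|F_\alpha\cap(Y\setminus X)|.
\]
The right-hand side is nondecreasing in $\alpha$, which is (\ref{eq:strong}).

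By (\ref{eq:greedy}), the greedy vector of $\rho_\alpha$ for any order is the
member $F_\alpha\in D_\alpha(w)$ of its greedy flag. Thus (V) gives
$\B(\rho_\alpha)\subseteq\Conv(D_\alpha(w))$, and (\ref{eq:rho}) gives the
reverse inclusion. The bases of the matroid are the $\{0,1\}$-vectors in
$\B(\rho_\alpha)$, and these are the members of $D_\alpha(w)$.
\end{pf}

\subsection{Greedy flags give sub-permutohedra}

Put $\rho^w=\rho^w_0+\cdots+\rho^w_n$, which is submodular by
Theorem~\ref{th:flag}.

\begin{theorem}\label{th:perm}
For every $w\in\R^E$ the polytope $\B(\rho^w)$ is a sub-permutohedron, and
$D(\hat f,w)=\B(\rho^w)_\Z$. The compression $\hat f$ is M-convex, with
$\dom(\hat f)=\Pi_\Z$.
\end{theorem}
\begin{pf}
By (V) and (\ref{eq:greedy}), each vertex of $\B(\rho^w)$ is the sum
$\sum_\alpha\chi_{F_\alpha}$ of a greedy flag. Hence $\B(\rho^w)$ is a
sub-permutohedron and is contained in $\sum_\alpha\B(\rho^w_\alpha)$.
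The reverse inclusion follows by adding the defining constraints.
Lemma~\ref{lem:round}, Theorem~\ref{th:flag} and Lemma~\ref{lem:sum} now give
\begin{equation}\label{eq:cell}
 \B(\rho^w)_\Z=\sum_\alpha\B(\rho^w_\alpha)_\Z
 =\sum_\alpha D_\alpha(w)=D(\hat f,w).
\end{equation}

Let $g$ be the largest convex function on $\R^E$ with $g\le\hat f$ on $\Z^E$.
It is polyhedral and agrees with $\hat f$ on each $D(\hat f,w)$. Its linearity
domains are the integral base polyhedra $\Conv(D(\hat f,w))=\B(\rho^w)$, and
they cover $\dom(g)=\Conv(\dom(\hat f))$. By (\ref{eq:cell}), every integer
point of $\dom(g)$ lies in some $D(\hat f,w)$. Hence $\hat f$ is the
restriction of $g$ to $\Z^E$. Finally, $\dom(g)$ is a union of
sub-permutohedra, and it contains every permutation vector because a complete
flag is a decomposition. So $\dom(g)=\Pi$, and $\hat f$ is M-convex with
$\dom(\hat f)=\Pi_\Z$.
\end{pf}

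Lemma~\ref{lem:sum} and Theorems~\ref{th:flag} and \ref{th:perm} together
prove the theorem of Fujishige and Hirai.

\begin{theorem}[\cite{FH}]\label{th:main}
The compression $\hat f$ of a valuated generalized matroid $f$ is a valuated
permutohedron, and each of its linearity domains is the set of integer points
of a sub-permutohedron. For each maximal linearity domain $S$, the families
$D(0,S),\dots,D(n,S)$ of the associated strip are the base families of a flag
matroid of ranks $0,\dots,n$. The strips of $f$ correspond one-to-one to the
maximal linearity domains of $\hat f$, by $S=D(0,S)+\cdots+D(n,S)$.
\end{theorem}

\section{Concluding Remarks}\label{sec:end}

We have worked with the polyhedral definition of \Mn-convexity used in
\cite{FH}. Starting from the exchange axiom of \cite{MS} instead makes
Lemma~\ref{lem:nest} even shorter. The axiom says that for
$i\in X\setminus Y$ we have $f(X)+f(Y)\ge f(X')+f(Y')$, where $(X',Y')$ is
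either $(X-i,Y+i)$ or $(X-i+j,Y+i-j)$ for some $j\in Y\setminus X$.
Take $X=F_\alpha$, $Y=F_{\alpha-1}$ and any $i\in X\setminus Y$. In both cases
the pair $\{X',Y'\}$ has the same sizes and the same total $w$-weight as
$\{X,Y\}$, so the two pairs coincide by uniqueness of the minimizers. Since
$i\notin X'$, we get $X'=Y$, and comparing sizes gives $Y=X-i$.

The proof shows that Theorems~\ref{th:flag} and \ref{th:perm} hold for every
$f:2^E\to\R$ that satisfies the conclusion of Lemma~\ref{lem:nest} for all
$w$. This condition is also necessary: if $D_\alpha(w)=\{F_\alpha\}$ for all
$\alpha$, then (\ref{eq:strong}) with $X=\emptyset$ and $Y=\{e\}$
$(e\in E)$ says that $F_{\alpha-1}\subseteq F_\alpha$.
The rule in Lemma~\ref{lem:greedy} adds one element at a time, so the argument
depends on the ranks being consecutive. It does not cover the partial flags
treated in \cite{BEZ}.

\begin{thebibliography}{99}

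\bibitem{BS} A.~E.~Black and R.~Sanyal: Underlying flag polymatroids.
arXiv:2207.12221.

\bibitem{BGW} A.~V.~Borovik, I.~M.~Gelfand and N.~White:
{\it Coxeter Matroids} (Birkh\"auser, 2003).

\bibitem{BLS} M.-C.~Brandenburg, G.~Loho and B.~Smith: Quotients of M-convex
sets and M-convex functions. arXiv:2403.07751.

\bibitem{BEZ} M.~Brandt, C.~Eur and L.~Zhang: Tropical flag varieties.
{\it Advances in Mathematics} {\bf 384} (2021) 107695.

\bibitem{DK} V.~I.~Danilov and G.~A.~Koshevoy: Discrete convexity and
unimodularity.~I. {\it Advances in Mathematics} {\bf 189} (2004) 301--324.

\bibitem{DT} A.~W.~M.~Dress and W.~Terhalle: Well-layered maps---A class of
greedily optimizable set functions. {\it Applied Mathematics Letters}
{\bf 8}(5) (1995) 77--80.

\bibitem{DW} A.~W.~M.~Dress and W.~Wenzel: Valuated matroids.
{\it Advances in Mathematics} {\bf 93} (1992) 214--250.

\bibitem{E} J.~Edmonds: Submodular functions, matroids, and certain polyhedra.
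In {\it Combinatorial Structures and Their Applications}
(Gordon and Breach, 1970) 69--87.

\bibitem{F} S.~Fujishige: {\it Submodular Functions and Optimization},
Second Edition (Elsevier, 2005).

\bibitem{FH} S.~Fujishige and H.~Hirai: Compression of \Mn-convex
functions---Flag matroids and valuated permutohedra.
{\it Journal of Combinatorial Theory, Series A} {\bf 185} (2022) 105525;
arXiv:2005.12526.

\bibitem{H} B.~J.~Howard: Matroids and geometric invariant theory of torus
actions on flag spaces. arXiv:math/0511608.

\bibitem{JLLO} M.~Joswig, G.~Loho, D.~Luber and J.~A.~Olarte: Generalized
permutahedra and positive flag Dressians. {\it International Mathematics
Research Notices} {\bf 2023}(19) 16748--16777.

\bibitem{M98} K.~Murota: Discrete convex analysis.
{\it Mathematical Programming} {\bf 83} (1998) 313--371.

\bibitem{M03} K.~Murota: {\it Discrete Convex Analysis} (SIAM, 2003).

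\bibitem{MS} K.~Murota and A.~Shioura: M-convex function on generalized
polymatroid. {\it Mathematics of Operations Research} {\bf 24} (1999) 95--105.

\end{thebibliography}

\end{document}
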